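\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{eg}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\BB}{\mathbb B}
\newcommand{\h}[1]{\widehat{#1}}
\DeclareMathOperator{\supp}{supp}

\title{Finite configurations in sparse sets\\ by induction on energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan, {\L}aba and Pramanik proved that a subset of $\rr^n$ contains a non-trivial configuration $\{x+B_1y,\dots,x+B_ky\}$ if the matrices $B_j$ are non-degenerate and the set carries a measure with Fourier decay and with a ball condition of exponent close to $n$. We give a short, self-contained proof of this theorem in its full range of parameters. The main step is a lower bound for the number of configurations weighted by a probability density $f$. We obtain it by induction on $\|f\|_2^2$, replacing $f$ by the average of $f$ and a single translate. No regularity lemma, Szemer\'edi-type theorem or restriction estimate is used.
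\end{abstract}

\tableofcontents

\bigskip
\noindent{\it Keywords and phrases:} point configurations, Fourier decay, Roth's theorem, Salem sets

\noindent{\it Mathematics Subject Classification:} 28A78, 42A38, 11B25

\section{Introduction}

Roth's theorem \cite{roth} finds three-term arithmetic progressions in dense sets of integers. For Lebesgue null subsets of $\rr^n$, one might hope that a large Hausdorff dimension could play the role of density. It cannot. Keleti \cite{keleti} constructed sets of dimension one on the line that avoid any prescribed three-point pattern, and Maga \cite{maga} constructed sets of dimension $n$ in $\rr^n$ without parallelograms.

Positive results become available when the set carries a measure whose Fourier transform decays. The first of them was the following.

\begin{theorem}[{\L}aba, Pramanik \cite{LP}]
Let $\mu$ be a probability measure on $[0,1]$ with $\mu(B(x,\rho))\le C\rho^\alpha$ and $|\h\mu(\xi)|\le C(1+|\xi|)^{-\beta/2}$, where $\beta>2/3$. If $\alpha$ is close enough to $1$ in terms of $C$ and $\beta$, then $\supp\mu$ contains a non-trivial three-term progression.
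\end{theorem}

Shmerkin \cite{shmerkin} showed that the threshold for $\alpha$ has to depend on the constants. Chan, {\L}aba and Pramanik \cite{CLP} extended the theorem to linear configurations in $\rr^n$, and their result is the subject of this paper. Their proof has two long parts. One estimates a singular integral over a subspace of frequencies and uses it to build a measure on configurations. The other proves a lower bound for bounded functions by means of random $\sigma$-algebras and a decomposition into almost periodic and uniform pieces.

The closest later work is that of Henriot, {\L}aba and Pramanik \cite{HLP}, who treat polynomial patterns using restriction estimates and the arithmetic regularity lemma. In \cite[Theorem 9.1]{HLP} they sketch how this gives the linear theorem with any positive rate of Fourier decay, when $n$ divides the number $m$ of parameters. For three-point patterns there are more recent treatments by Krause and de Orellana \cite{KO}, on the line with rational coefficients, and by Carnovale and Senger \cite{CS}, for progressions in $\rr^n$. The latter also relies on the regularity lemma.

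The proof given here uses only Fourier series, the pigeonhole principle and weak compactness of measures.

\subsection{Notation and definitions}

We write $e(t)=e^{2\pi it}$ and $\h\mu(\xi)=\int e(-\xi\cdot x)\,d\mu(x)$. Balls $B(x,\rho)$ are open, and $|Y|$ is the Lebesgue measure of a set $Y$. Throughout, $k\ge3$, $m>n$, and $\BB=(B_1,\dots,B_k)$ is a system of real $n\times(m-n)$ matrices. We put $A_j=(I_{n\times n}\ B_j)$, so that
\[
A_jz=x+B_jy\qquad\text{for } z=(x,y)\in\rr^n\times\rr^{m-n}.
\]

\begin{definition}[\cite{CLP}]\label{def}
Let $m<nk$, and write $nk-m=n(r-1)+n'$ with integers $r\ge1$ and $0<n'\le n$. The system $A_1,\dots,A_k$ is \emph{non-degenerate} if the rows of any $k-r$ of the matrices, together with any $n-n'$ rows of any further one, form a basis of $\rr^m$.
\end{definition}

We will need only the following condition, in which $s=\lceil (k+1)/2\rceil=\lfloor k/2\rfloor+1$:
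\begin{equation}\label{indep}
\text{the $ns$ rows of any $s$ of the matrices $A_j$ are linearly independent.}
\end{equation}

\subsection{The main result}

\begin{theorem}[Chan, {\L}aba, Pramanik {\cite[Theorem 1.6]{CLP}}]\label{main}
Let $n\lceil(k+1)/2\rceil\le m<nk$, and let $A_1,\dots,A_k$ be non-degenerate. For each $C\ge1$ there is an $\epsilon_0=\epsilon_0(C,n,k,m,\BB)>0$ for which the following holds. Let
\[
n-\epsilon_0<\alpha<n,\qquad \frac{2(nk-m)}{k}<\beta<n,
\]
and let $E\subseteq\rr^n$ contain the support of a finite positive Radon measure $\mu$ such that
\begin{enumerate}[(a)]
\item $\mu(B(x,\rho))\le C\rho^\alpha$ for $x\in\supp\mu$ and $0<\rho<1$;
\item $|\h\mu(\xi)|\le C(1+|\xi|)^{-\beta/2}$ for $\xi\in\rr^n$;
\item $\mu(Q)\ge1/C$ for some unit cube $Q$.
\end{enumerate}
Then:
\begin{enumerate}[(i)]
\item there are $x\in\rr^n$ and $y\ne0$ such that $x+B_jy\in E$ for all $j$;
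\item given proper subspaces $V_1,\dots,V_q$ of $\rr^{m-n}$, one can take $y\notin V_1\cup\dots\cup V_q$.
\end{enumerate}
\end{theorem}

Condition (c) makes explicit a normalization that is left implicit in the statement in \cite{CLP}. The proof there works with a probability measure on the unit cube, for which (c) is automatic. With no lower bound on the mass the statement would be false, as Example \ref{mass} shows.

Our argument gives the following more general form at no extra cost.

\begin{theorem}\label{general}
Assume \eqref{indep}, and let $C\ge1$ and $0<\gamma\le1$. There is an $\epsilon_0=\epsilon_0(C,\gamma,n,k,m,\BB)>0$ for which the following holds. Let $\mu$ be a finite positive Radon measure on $\rr^n$ satisfying (a) for some $\alpha\in(n-\epsilon_0,n)$, together with (c) and
\begin{equation}\label{decay}
|\h\mu(\xi)|\le C(1+|\xi|)^{-\gamma},\qquad \xi\in\rr^n.
\end{equation}
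Then the set
\[
X(\mu)=\{z\in\rr^m: A_1z,\dots,A_kz\in\supp\mu\}
\]
cannot be covered by countably many proper affine subspaces of $\rr^m$.
\end{theorem}

\subsection{Examples}

The geometric applications in \cite{CLP} follow as they do there. We record three of them, with proofs in Section \ref{sec:examples}.

\begin{corollary}\label{cor}
Let $\mu$ satisfy (a), (c) and \eqref{decay}, with $\alpha$ close enough to $n$ in terms of $C$, $\gamma$, $n$ and the pattern sought. Then $\supp\mu$ contains a similar copy of a given collinear triple, a parallelogram with four distinct vertices, and, when $n=2$, a similar copy of a given triangle.
\end{corollary}

\subsection{Outline of proof}

To a probability density $f$ on the torus we attach a measure $\nu_f$ on $\rr^m$ that counts configurations weighted by $f$. We call its mass $\Lambda(f)$. Section \ref{sec:form} shows that $\h{\nu_f}$ is a Lipschitz function of $\h f$ in the supremum norm, as long as the energy $\|f\|_2^2$ is bounded. This one estimate is then used twice.

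In Section \ref{sec:measures} we apply it to consecutive dyadic mollifications $f_N$ of $\mu$. The functions $\h{\nu_{f_N}}$ converge uniformly, at a geometric rate. The limit is the transform of a measure on $X(\mu)$. Since this transform vanishes at infinity, the measure gives no mass to hyperplanes.

In Section \ref{sec:ac} we use it to bound $\Lambda(f)$ from below in terms of the energy. For many $y$, the translations by $B_jy$ hardly change any Fourier coefficient of $f$. Suppose one of these translations moves $f$ appreciably in $L^2$. Then the average of $f$ and this translate has smaller energy and nearly the same value of $\Lambda$, and we can use induction. Otherwise the $k$ translates of $f$ overlap substantially for each of these $y$, and $\Lambda(f)$ is large for that reason. Section \ref{sec:proof} combines the two results.

\subsection{Sources of the ideas}

The plan of comparing $\mu$ with a mollification and constructing a measure on configurations is that of \cite{LP,CLP}. The Cauchy--Schwarz argument in Section \ref{sec:form} is standard; compare \cite[Lemma 5.3]{CLP} and \cite[Section 5]{HLP}. Dyadic summation of the kind used in Section \ref{sec:measures} is familiar from work on polynomial patterns, such as \cite{FGP,hong}. Lemma \ref{bohr} is the usual lower bound for the size of a Bohr set \cite[Section 4.4]{TV}.

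The induction in Section \ref{sec:ac} has three antecedents. One is the energy increment behind Green's regularity lemma \cite{green}. Another is the proof of Roth's theorem by Croot and Sisask \cite{croot}, who average a set over a few translates and compare its density with the extremal one. The third is the use of uniform convexity in Birkhoff's proof of the mean ergodic theorem \cite{birkhoff}. We have not found the induction in its present form elsewhere. No result of these papers is needed in the proof.

\section{A multilinear form on the torus}\label{sec:form}

We assume \eqref{indep} in Sections \ref{sec:form}--\ref{sec:ac}, and all constants may depend on $n,k,m,\BB$. Functions on $\TT^n=\rr^n/\zz^n$ are identified with periodic functions on $\rr^n$. For such functions, $\|f\|_p$ is the $L^p(\TT^n)$ norm, $\|\h f\|_\infty=\sup_{\xi\in\zz^n}|\h f(\xi)|$, and $T^tf(x)=f(x+t)$. A \emph{density} is a smooth function $f\ge0$ on $\TT^n$ with integral $1$, and its \emph{energy} is $\|f\|_2^2$. A density has energy at least $1$ and satisfies $\|\h f\|_\infty\le1$.

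Fix a closed cube $U\subset\rr^{m-n}$ centred at $0$, so small that $|B_jy|\le1/8$ for all $y\in U$ and all $j$. We can then fix a non-negative $w\in C_c^\infty(\rr^m)$ such that
\begin{equation}\label{w}
w=1\ \text{ on }[-\tfrac12,\tfrac12]^n\times U,\qquad
A_j(\supp w)\subset(-\tfrac34,\tfrac34)^n\ \text{ for all }j.
\end{equation}
For a density $f$, define
\[
d\nu_f(z)=w(z)\prod_{j=1}^kf(A_jz)\,dz,\qquad \Lambda(f)=\nu_f(\rr^m)=\h{\nu_f}(0).
\]

\begin{proposition}\label{lip}
There is a constant $K>0$ such that any two densities $f,g$ of energy at most $M$ satisfy
\[
\sup_{\theta\in\rr^m}|\h{\nu_f}(\theta)-\h{\nu_g}(\theta)|\le KM^{(k-1)/2}\,\|\h f-\h g\|_\infty.
\]
\end{proposition}

\begin{proof}
Changing $f$ to $g$ in one factor at a time, we write $\h{\nu_f}(\theta)-\h{\nu_g}(\theta)$ as a sum of $k$ terms of the form
\[
I=\int e(-\theta\cdot z)\,w(z)\prod_{j=1}^kf_j(A_jz)\,dz,
\]
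where $f_i=f-g$ for one index $i$, and $f_j\in\{f,g\}$ for $j\neq i$. Expanding each $f_j$ in its absolutely convergent Fourier series gives
\begin{equation}\label{expand}
|I|\le\|\h f-\h g\|_\infty\sum_{\xi\in(\zz^n)^k}W(\xi)\prod_{j\ne i}|\h{f_j}(\xi_j)|,
\qquad W(\xi)=\Big|\h w\Big(\theta-\sum_{j=1}^kA_j^t\xi_j\Big)\Big|.
\end{equation}

If $\#J\le s$, the linear map $(\xi_j)_{j\in J}\mapsto\sum_{j\in J}A_j^t\xi_j$ is injective on $(\rr^n)^J$ by \eqref{indep}. It therefore sends distinct integer points to uniformly separated points. As $\h w$ decays rapidly, the sum of $W$ over the variables $(\xi_j)_{j\in J}$ is at most a constant $K_0$, uniformly in $\theta$ and in the remaining variables.

Now split the $k-1$ indices $j\ne i$ into two sets $J_1,J_2$, each of size at most $\lfloor k/2\rfloor=s-1$. The complement of either set in $\{1,\dots,k\}$ has at most $s$ elements. Summing over that complement first and then using Parseval's identity, we get
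\[
\sum_\xi W(\xi)\prod_{j\in J_l}|\h{f_j}(\xi_j)|^2\le K_0M^{\#J_l},\qquad l=1,2.
\]
By the Cauchy--Schwarz inequality, the sum in \eqref{expand} is at most $K_0M^{(k-1)/2}$. We may take $K=kK_0$.
\end{proof}

\section{Counting configurations for singular measures}\label{sec:measures}

In this section $\mu$ is a probability measure with $\supp\mu\subset B(0,1/8)$. We assume that it satisfies (a) and \eqref{decay}, and that $0<n-\alpha\le\gamma/k$. The constants $C_1,C_2$, and those implied by $\lesssim$, may depend on $C$ and $\gamma$, but not on $\mu$, $\alpha$ or $N$.

Fix a non-negative $\phi\in C_c^\infty(B(0,1/8))$ with integral $1$. For integers $N\ge0$, let $\phi_N(x)=2^{nN}\phi(2^Nx)$, and let $f_N$ be the periodization of $\mu*\phi_N$. Then $f_N$ is a density, with $\h{f_N}(\xi)=\h\mu(\xi)\h\phi(2^{-N}\xi)$ for $\xi\in\zz^n$. Since $\mu*\phi_N$ is supported in $B(0,1/4)$, it agrees with $f_N$ on $(-\frac34,\frac34)^n$.

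A ball of radius $2^{-N}/8$ that meets $\supp\mu$ lies in a ball of twice that radius centred on $\supp\mu$. Hence (a) gives
\begin{equation}\label{energy}
\|f_N\|_2^2\le\|f_N\|_\infty\le C_12^{N(n-\alpha)},\qquad C_1=C\|\phi\|_\infty.
\end{equation}

\begin{proposition}\label{measure}
There is a finite non-negative measure $\nu$ on $\rr^m$ such that
\begin{enumerate}[(1)]
\item $|\nu(\rr^m)-\Lambda(f_N)|\le C_22^{-N\gamma/2}$ for every $N\ge0$;
\item $\supp\nu\subseteq X(\mu)$;
\item $\nu(H)=0$ for every affine hyperplane $H\subset\rr^m$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $\h\phi$ is bounded and Lipschitz, and $\min(1,u)\le u^\gamma$ for $u\ge0$. So \eqref{decay} implies
\[
|\h{f_{N+1}}(\xi)-\h{f_N}(\xi)|\lesssim(1+|\xi|)^{-\gamma}\min(1,2^{-N}|\xi|)\le2^{-N\gamma}.
\]
Write $\nu_N=\nu_{f_N}$. By Proposition \ref{lip}, \eqref{energy} and the bound $n-\alpha\le\gamma/k$,
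\begin{equation}\label{cauchy}
\sup_\theta|\h{\nu_{N+1}}(\theta)-\h{\nu_N}(\theta)|\lesssim2^{N(n-\alpha)(k-1)/2}\,2^{-N\gamma}\le2^{-N\gamma/2}.
\end{equation}
Thus $\h{\nu_N}$ converges uniformly. In particular, the non-negative measures $\nu_N$ have bounded masses. They are all supported in the compact set $\supp w$, so a subsequence converges weakly to a non-negative measure $\nu$. The uniform limit of $\h{\nu_N}$ must be $\h\nu$, and summing \eqref{cauchy} at $\theta=0$ proves (1).

For (2), suppose that $A_jz_0\notin\supp\mu$ for some $j$. For $z\in\supp w$ we have $f_N(A_jz)=\mu*\phi_N(A_jz)$ by \eqref{w}, and this vanishes when $A_jz$ is farther than $2^{-N}$ from $\supp\mu$. Hence a fixed open neighbourhood of $z_0$ is null for $\nu_N$ for all large $N$. It is then null for $\nu$ as well.

For (3), let $H=\{z:u\cdot z=a\}$ with $u\ne0$. Each $\h{\nu_N}$ vanishes at infinity, and so does the uniform limit $\h\nu$. In the identity
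\[
\frac1R\int_0^Re(ta)\,\h\nu(tu)\,dt=\int\Big(\frac1R\int_0^Re\big(t(a-u\cdot z)\big)\,dt\Big)\,d\nu(z),
\]
the left side therefore tends to $0$ as $R\to\infty$. The right side tends to $\nu(H)$ by dominated convergence.
\end{proof}

\section{Absolutely continuous estimates}\label{sec:ac}

The next statement is a counting theorem of Roth--Varnavides type. It takes the place of \cite[Proposition 5.1]{CLP}, with a bound on the energy in place of a pointwise bound.

\begin{proposition}\label{lower}
For every $M\ge0$ there is a $c(M)>0$ such that $\Lambda(f)\ge c(M)$ for all densities $f$ of energy at most $M$.
\end{proposition}

We first find many translations that have little effect on the Fourier coefficients.

\begin{lemma}\label{bohr}
For $M,\varepsilon>0$ there is a $\kappa(M,\varepsilon)>0$ such that, for every density $f$ of energy at most $M$, the set
\[
Y=\big\{y\in U:\ \|\h{T^{B_jy}f}-\h f\,\|_\infty\le2\varepsilon\text{ for all }j\big\}
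\]
has measure at least $\kappa(M,\varepsilon)$.
\end{lemma}

\begin{proof}
By Parseval's identity, $\Gamma=\{\xi\in\zz^n:|\h f(\xi)|>\varepsilon\}$ has at most $M/\varepsilon^2$ elements. Cut the unit circle into $L=\lceil2\pi/\varepsilon\rceil$ equal arcs. Classify the points $y\in\frac12U$ according to the arcs in which the numbers $e(\xi\cdot B_jy)$ lie, for $\xi\in\Gamma$ and $1\le j\le k$. Some class $Z$ has measure at least
\[
\kappa(M,\varepsilon):=|\tfrac12U|\,L^{-kM/\varepsilon^2}.
\]
Fix $y_0\in Z$, and let $y\in Z-y_0\subseteq U$. Then $|e(\xi\cdot B_jy)-1|\le\varepsilon$ for all $\xi\in\Gamma$ and all $j$. Since $|\h f|\le1$ on $\Gamma$ and $|\h f|\le\varepsilon$ off $\Gamma$, we have $|\h f(\xi)|\,|e(\xi\cdot B_jy)-1|\le2\varepsilon$ for every $\xi\in\zz^n$. Thus $Z-y_0\subseteq Y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
For $M<1$ there are no such densities, and we set $c(M)=1$. Let $\eta=(4k)^{-2}$. It suffices to deduce the statement for $M+\eta$ from the statement for $M$.

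Let $f$ be a density of energy at most $M+\eta$. Define $\varepsilon>0$ by
\[
K(M+\eta)^{(k-1)/2}\,\varepsilon=\tfrac12c(M),
\]
and let $Y$ be the set in Lemma \ref{bohr}, so that $|Y|\ge\kappa(M+\eta,\varepsilon)$.

\medskip\noindent
\emph{Case 1: $\|T^{B_jy}f-f\|_2\ge\frac1{2k}$ for some $y\in Y$ and some $j$.}
The function $g=\frac12(f+T^{B_jy}f)$ is a density, and by the parallelogram law
\[
\|g\|_2^2=\|f\|_2^2-\tfrac14\|T^{B_jy}f-f\|_2^2\le(M+\eta)-\eta=M.
\]
Hence $\Lambda(g)\ge c(M)$. Since $y\in Y$, we also have $\|\h g-\h f\|_\infty\le\varepsilon$. Proposition \ref{lip} and the choice of $\varepsilon$ now give $\Lambda(f)\ge\Lambda(g)-\frac12c(M)\ge\frac12c(M)$.

\medskip\noindent
\emph{Case 2: $\|T^{B_jy}f-f\|_2<\frac1{2k}$ for all $y\in Y$ and all $j$.}
Fix $y\in Y$, and let $h=\min_jT^{B_jy}f\ge0$. Pointwise, $h\ge f-\sum_j|T^{B_jy}f-f|$. Since $\|\cdot\|_1\le\|\cdot\|_2$ on $\TT^n$, it follows that $\int h\ge\frac12$. By Jensen's inequality,
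\[
\int_{\TT^n}\prod_{j=1}^kf(x+B_jy)\,dx\ge\int_{\TT^n}h^k\ge2^{-k}.
\]
Integrating over $y\in Y$ and using \eqref{w}, we obtain $\Lambda(f)\ge2^{-k}|Y|$.

\medskip
We may therefore take $c(M+\eta)=\min\{\frac12c(M),\,2^{-k}\kappa(M+\eta,\varepsilon)\}$, which does not depend on $f$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{general}]
We first localize $\mu$. Translating $\mu$ only translates $X(\mu)$, so by (c) we may assume that $\mu(B(0,1/16))\ge c_n/C$, with $c_n>0$ depending only on $n$. Fix $\chi\in C_c^\infty(B(0,1/8))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1/16)$. Replace $\mu$ by the probability measure $\chi\mu/\int\chi\,d\mu$. This can only shrink $X(\mu)$. Conditions (a) and \eqref{decay} persist, with a new constant depending only on $C$ and $n$. For \eqref{decay}, this follows from $\h{\chi\mu}=\h\chi*\h\mu$ and
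\[
(1+|\xi-\zeta|)^{-\gamma}\le(1+|\xi|)^{-\gamma}(1+|\zeta|).
\]

Require $\epsilon_0\le\gamma/k$, so that Section \ref{sec:measures} applies, and take $N=\lfloor1/(n-\alpha)\rfloor$. By \eqref{energy}, the density $f_N$ has energy at most $2C_1$. Propositions \ref{measure} and \ref{lower} give
\begin{equation}\label{final}
\nu(\rr^m)\ge\Lambda(f_N)-C_22^{-N\gamma/2}\ge c(2C_1)-C_22^{-N\gamma/2}.
\end{equation}
Since $N>1/\epsilon_0-1$, the right side is positive once $\epsilon_0$ is small enough in terms of $C,\gamma,n,k,m,\BB$. So $\nu$ is a non-zero measure on $X(\mu)$ for which every proper affine subspace is null. Countably many such subspaces cannot cover $X(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assumption $m\ge ns$ gives $nk-m\le n(k-s)$. Hence $r\le k-s$ in Definition \ref{def}, that is, $k-r\ge s$. Non-degeneracy makes the rows of any $k-r$ of the matrices independent, so \eqref{indep} holds.

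Next, $\beta/2>(nk-m)/k\ge1/k$, so (b) implies \eqref{decay} with $\gamma=1/k$. Theorem \ref{general} therefore applies, with an $\epsilon_0$ that does not depend on $\beta$. It provides a point $(x,y)\in X(\mu)$ outside the proper subspaces $\rr^n\times\{0\}$ and $\rr^n\times V_i$, $1\le i\le q$. This proves (i) and (ii).
\end{proof}

\begin{remark}
Suppose that the constant in \eqref{decay} is $D$ rather than $C$. Then $C_1$ is unaffected, and $C_2$ is proportional to $D$. The error term in \eqref{final} is exponentially small in $1/(n-\alpha)$, so the proof also allows $D=C(n-\alpha)^{-C}$, as in \cite{LP,HLP}.
\end{remark}

\section{Examples}\label{sec:examples}

Condition \eqref{indep} says that any $s$ of the points $x+B_jy$ can be prescribed freely by a suitable choice of $(x,y)$.

\begin{eg}[Triples and parallelograms]
We prove Corollary \ref{cor} by applying Theorem \ref{general}. For the pattern $x,\ x+y,\ x+\lambda y$ with $\lambda\ne0,1$, we have $s=2$, and any two of the points can be prescribed. We exclude the subspace $y=0$. Real $\lambda$ gives the collinear triples in $\rr^n$, and complex $\lambda$ gives all triangles in $\rr^2=\mathbb C$.

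For the pattern $x,\ x+y',\ x+y'',\ x+y'+y''$, we have $s=3$, and any three of the points can be prescribed. Excluding the subspaces $y'=0$, $y''=0$ and $y'=\pm y''$ makes the four points distinct.
\end{eg}

\begin{eg}[The mass must be normalized]\label{mass}
This example is not used in the proofs above. It shows that Theorem \ref{main} fails if (c) is simply omitted.

Shmerkin \cite[Theorem B]{shmerkin} constructed a probability measure $\sigma_0$ on $\TT$ whose support has no non-trivial three-term progression, and which satisfies $\sigma_0(B(u,\rho))\le C_t\rho^t$ and $|\h{\sigma_0}(l)|\le C_t|l|^{-t/2}$ for all $0<t<1$ and $l\in\zz\setminus\{0\}$. Multiply its periodic lift by a smooth cutoff to a short interval of positive mass. This gives a non-zero measure $\sigma$ on $\rr$ with the same properties. The decay now holds at all real frequencies, because $\h\sigma(\xi)$ is a sum of the $\h{\sigma_0}(l)$ with weights decaying rapidly in $|\xi-l|$.

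Let $\psi\geq 0$ be a non-zero function in $C_c^\infty(\rr)$, and let $\mu$ be the image of $d\sigma(u)\,\psi(v)\,dv$ under $(u,v)\mapsto(u-v,v)$. Its support is a null set in $\rr^2$. For any $\alpha<2$, a small multiple of $\mu$ satisfies (a) and (b) with $C=1$ and $\beta=3/4$.

Take $n=2$, $k=3$, $m=5$, so that $2(nk-m)/k=2/3<\beta$, and let
\[
B_1y=0,\qquad B_2y=(y_1,y_2),\qquad B_3y=(2y_1+y_3,\,2y_2-y_3).
\]
The six rows of $A_1,A_2,A_3$ span $\rr^5$. The only relation among them has coefficients proportional to $(1,1,-2,-2,1,1)$. Any five rows thus form a basis, and the system is non-degenerate.

If all three points $x+B_jy$ lie in $\supp\mu$, their coordinate sums form a progression in $\supp\sigma$ with difference $y_1+y_2$. This forces $y_1+y_2=0$. Conclusion (ii) therefore fails for $E=\supp\mu$ and $V_1=\{y:y_1+y_2=0\}$, however close $\alpha$ is to $2$.
\end{eg}

\end{document}
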